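# Weak and Branching Regularity Checking for BPA

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process is regular if it is equivalent to some finite-state process. On BPA (Basic Process Algebra) regularity is decidable for strong bisimilarity, and on nBPA (normed BPA) it is also decidable for branching bisimilarity. This paper settles the remaining cases. Regularity on BPA is undecidable for every relation between branching and weak bisimilarity, even if only one constant is unnormed. For weak bisimilarity it is undecidable already on nBPA.

## 1 Introduction

Finite-state verification methods apply to an infinite-state system as soon as the system is known to behave like a finite one. Regularity checking asks whether this is the case. The finite system is not part of the input, so a decision procedure must in effect bound its size. One of the simplest models for which the question arises is BPA, the model of context-free processes.

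Without silent actions the answers are positive. Burkart, Caucal and Steffen [3] proved strong regularity decidable on BPA. Jančar [10] extended this to pushdown processes, where he also allowed deterministic silent steps. Göller and Parys [7] showed that the latter problem is 2-EXPTIME-complete and left unrestricted silent steps open.

Less is known when silent actions are unrestricted. Weak regularity is undecidable for Petri nets [11]. Srba [18] stated its decidability on BPA as an open problem and gave the first lower bounds. The normed and unnormed cases are separate open entries of his survey [19]. Mayr [15] raised the lower bound on BPA to EXPTIME-hardness. For branching bisimilarity, Fu [5] proved regularity decidable on nBPA, and Huang and Yin [9] proved it PSPACE-hard.

| | nBPA | BPA |
|---|---|---|
| Strong regularity | decidable [3] | decidable [3] |
| Branching regularity | decidable [5] | **undecidable** (Theorem 1) |
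| Weak regularity | **undecidable** (Theorem 2) | **undecidable** (Theorem 1) |

*Fig. 1. Decidability of regularity for BPA*

It is natural to ask whether Fu's theorem survives if normedness is dropped, or if branching bisimilarity is replaced by weak bisimilarity. We show that it survives neither change, which completes Fig. 1.

- On BPA, regularity is undecidable for every relation between branching and weak bisimilarity. One deadlocked constant in an otherwise normed system suffices.
- On nBPA, weak regularity is undecidable. In pushdown terms, this holds for normed systems with a single control state.

The starting point is an idea of Yin, Fu, He, Huang and Tao [20], who studied equivalence checking on one-counter nets and on processes with parallel composition. They refined Defender's Forcing [12] and the generating processes of [12, 14]. Defender builds a certificate inside a cycle of silent steps, so the building preserves the state, and the step into the cycle is justified only later in the game. Their certificates are checked by control states or parallel components, and BPA has neither. We check a certificate by comparing a process that pops with one that pushes. We also arrange that certified errors make states equivalent, so that only finitely many states survive when a computation halts.

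Section 2 fixes notation. Section 3 adapts the forcing technique and treats BPA. Section 4 treats nBPA, and Section 5 concludes. Two routine proofs are in the appendices.

## 2 Preliminaries

A *BPA system* consists of a finite set of constants, a finite set of actions including the silent action $\tau$, and finitely many rules $X\xrightarrow{\ell}\alpha$. Here $X$ is a constant and $\alpha$ is a word of constants. *Processes* are words of constants, and such a rule gives $X\beta\xrightarrow{\ell}\alpha\beta$ for every $\beta$. A constant is *normed* if it can reach the empty word $\epsilon$. The system is in nBPA if all its constants are normed.

A process is *stable* if it has no silent transition. If $P$ reaches $Q$ by zero or more silent steps, we write $P\Rightarrow Q$ and call $Q$ a *silent descendant* of $P$. A *weak $\ell$-move* is a sequence $\Rightarrow\xrightarrow{\ell}\Rightarrow$ if $\ell\neq\tau$, and a sequence $\Rightarrow$ if $\ell=\tau$.

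**Definition 1** ([16, 6]). Let $\mathcal R$ be a symmetric relation.

1. $\mathcal R$ is a *weak bisimulation* if, whenever $P\mathcal RQ$ and $P\xrightarrow{\ell}P'$, the process $Q$ has a weak $\ell$-move to some $Q'$ with $P'\mathcal RQ'$.
2. $\mathcal R$ is a *branching bisimulation* if, whenever $P\mathcal RQ$ and $P\xrightarrow{\ell}P'$, either $\ell=\tau$ and $P'\mathcal RQ$, or $Q\Rightarrow Q''\xrightarrow{\ell}Q'$ with $P\mathcal RQ''$ and $P'\mathcal RQ'$.

The largest such relations are denoted by $\approx$ and $\simeq$ respectively.

We think of the transition of $P$ as Attacker's move and of the matching sequence as Defender's *answer*. Both relations are equivalences [16, 2], and ${\simeq}\subseteq{\approx}$. Both are preserved by prefixing: if $P$ and $Q$ are equivalent, so are $\alpha P$ and $\alpha Q$, since Defender can copy the moves of $\alpha$. We use this without comment.

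**Lemma 1** ([6]). *If $P\Rightarrow Q\Rightarrow P$, then $P\simeq Q$.*

**Definition 2.** A process is *$\mathcal R$-regular* if it is related by $\mathcal R$ to a state of some finite transition system.

For $\simeq$ and $\approx$ we speak of *branching* and *weak regularity*. In both cases, $P$ is regular iff the processes reachable from $P$ fall into finitely many equivalence classes.

Both reductions start from the same problem. Let $\Sigma$ be a finite alphabet, let $\Gamma=\Sigma\uplus\{\triangleleft,\triangleright\}$, and let
$$f:(\Sigma\cup\{\triangleleft\})\times(\Sigma\cup\{\triangleright\})\to\Sigma .$$
The *rows* of $f$ are defined by $r_0=\triangleleft\triangleright$ and, if $r_k=x_0x_1\cdots x_{k+1}$, by
$$r_{k+1}=\triangleleft\, f(x_k,x_{k+1})\cdots f(x_1,x_2)\,f(x_0,x_1)\,\triangleright .$$
Note that each row is computed in reverse order.

> **Row Halting**
> *Input:* $\Sigma$, $f$ and a letter $h\in\Sigma$.
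> *Problem:* Does $h$ occur in some row?

If it does, we say that the instance *halts*.

**Lemma 2.** *The halting problem of Turing machines many-one reduces to Row Halting.*

The proof is in Appendix A. We fix an instance for the rest of the paper.

## 3 Defender's Forcing with a Resetting Generator

Let $\bot$ be a constant without rules. Nothing behind it is ever executed, so we identify $\alpha\bot\beta$ with $\alpha\bot$. A rule whose right side ends in $\bot$ therefore discards the stack, and this lets a generator return to its initial state.

In this section the letters of $\Gamma$ serve both as actions and as constants. A *string* is an element of $\Gamma^*\bot$. A *history* is a nonempty suffix of some $r_k\cdots r_1r_0\bot$. Every history $d$ has a unique *next letter* $z$ such that $zd$ is a history. A string is *legal* if it is a history that does not contain $h$. Legal strings are closed under nonempty suffixes, and there are finitely many of them iff the instance halts.

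Given $w=r_k\cdots r_0\bot$ with $r_k=x_0\cdots x_{k+1}$, define $d_j$ and $w_j$ for $0\le j\le k+1$ by
$$w=x_0\cdots x_j\,d_j,\qquad w_j=f(x_{j-1},x_j)\cdots f(x_0,x_1)\triangleright w. \tag{1}$$
In particular $w_0=\triangleright w$. The next letter of $w_j$ is $f(x_j,x_{j+1})$ if $j\le k$, and $\triangleleft$ if $j=k+1$. Every history is $\bot$, is $\triangleright\bot$, begins with $\triangleleft$, or is some $w_j$.

Faulty computations with alternately reversed rows are classically described by linear grammars [8, 1]. We use such a grammar, with a constant $G_x$ for each $x\in\Gamma$. Its *steps* are
$$x\vdash_x\epsilon\quad(x\in\Gamma),\qquad G_\triangleleft\vdash_\triangleright\triangleleft,\qquad G_y\vdash_{f(x,y)}G_x\,y\quad(x\ne\triangleright,\ y\neq\triangleleft).$$
A *form* is a word over the letters and the $G_x$, followed by $\bot$. If $X\vdash_z\alpha$, we write $X\beta\vdash_z\alpha\beta$ and call $\alpha\beta$ a *successor* of $X\beta$. A form $P$ *spells* $z_1\cdots z_n\bot$ if $P\vdash_{z_1}\cdots\vdash_{z_n}\bot$. A string spells only itself.

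Put $D=\triangleleft\triangleleft\bot$. Defender's certificates of error, called *names*, are the following forms, where $d$ is any string:

- (N1) $z\bot$ and $z\triangleleft d$ for $z\ne\triangleright$; $\ z\triangleright\bot$ for $z\neq\triangleleft$; and $hd$;
- (N2) $zG_x\,yd$ for $x\ne\triangleright$, $y\ne\triangleleft$ and $z\ne f(x,y)$;
- (N3) $zG_\triangleright d$ for $z\ne\triangleleft$;
- (N4) $G_xD$ for $x\in\Gamma$.

The names form a regular language. Take a finite automaton that reads $\alpha$ from right to left and accepts iff $\alpha\bot$ is a name. We may assume that every state can reach an accepting state. The states become new constants. Let $H_0$ be the initial state and put $U=H_0\bot$. With one more constant $Z$ and a new action $b$, the rules are those of Fig. 2. All constants except $\bot$ are normed.

| Rules | Condition |
|---|---|
| $X\xrightarrow{z}Z\alpha$ | $X\vdash_z\alpha$ |
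| $X\xrightarrow{z}U$ | $X$ is a letter or some $G_x$, and $z\in\Gamma$ |
| $Z\xrightarrow{\tau}U,\quad Z\xrightarrow{b}\epsilon$ | |
| $H\xrightarrow{\tau}H'X$ | the automaton goes from $H$ to $H'$ on $X$ |
| $H\xrightarrow{\tau}U$ | $H$ is any state |
| $H\xrightarrow{b}\epsilon$ | $H$ is accepting |

*Fig. 2. Rules for the BPA game*

The rules for $Z$ follow the forcing pattern of [20]. Whether $ZP\xrightarrow{\tau}U$ preserves the state depends on whether Defender can later produce a name for $P$.

**Lemma 3.** *Let $P$ be a form.*

1. *If $U\Rightarrow R$, then $R\simeq U$.*
2. *If $P\simeq Q$ for a name $Q$, then $ZP\simeq U$.*
3. *If $ZP\approx U$, then $P\approx Q$ for a name $Q$.*

*Proof.* Every silent descendant of $U$ returns to $U$ in one silent step, so Lemma 1 gives item 1. Forms are stable, so the weak $b$-moves of $U$ lead exactly to the names. Applying this to the move $ZP\xrightarrow{b}P$ gives item 3.

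For item 2, add to $\simeq$ all pairs $(ZP,R)$ with $U\Rightarrow R$, and their inverses. A silent move on either side is answered by doing nothing. The move $ZP\xrightarrow{b}P$ is answered by $R\Rightarrow U\Rightarrow HQ\xrightarrow{b}Q$ for a suitable accepting $H$, and $(ZP,HQ)$ is in the relation. A move $R\xrightarrow{b}Q'$ is answered by $ZP\Rightarrow R\xrightarrow{b}Q'$. So the relation is a branching bisimulation. ∎

Call a form $P$ *void* if $ZP\simeq U$. Every form that is branching bisimilar to a name is void.

**Lemma 4.** *Let $P,Q\neq\bot$ be forms, $d$ a string and $y$ a letter.*

1. *Suppose each step $P\vdash_zP'$ with $P'$ not void is matched by a step $Q\vdash_zQ'$ with $P'\simeq Q'$, and conversely. Then $P\simeq Q$.*
2. *If all successors of $P$ are void, then $P\simeq D$ and $P$ is void.*
3. *If $d$ is void, then $yd\simeq D\simeq G_yd$, and these forms are void.*
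4. *If $yd$ is void, then $G_yd$ is void.*

*Proof.* For item 1, both forms are stable and have a $z$-transition to $U$ for every letter $z$. That transition answers every $z$-move to $U$ or to $ZP'$ with $P'$ void. The remaining moves are answered by hypothesis.

Item 2 follows from item 1, because $D$ and its only successor $\triangleleft\bot$ are names.

For item 3, item 2 gives $yd\simeq D$. A successor of $G_yd$ is either $yd$, when $y=\triangleleft$, or some $G_x\,yd\simeq G_xD$. It is void in both cases, so item 2 applies again.

Under the hypothesis of item 4 the same successors are void, by assumption or by item 3 applied to $yd$. ∎

The next lemma compares a process that pushes with one that pops. The constant $G_x$ tries every way of rebuilding a row, but wrong attempts are void. The one surviving attempt looks exactly like popping the following row.

**Lemma 5.** *In the notation of (1), suppose that all illegal strings no longer than $w$ are void. Then $G_{x_j}d_j\simeq w_j$ for $0\le j\le k+1$.*

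*Proof.* We use induction on $j$ and Lemma 4(1). For $j=0$ both forms have the single step $\vdash_\triangleright w$.

For $j>0$ the steps of $G_{x_j}d_j$ are $\vdash_{f(x,x_j)}G_xd_{j-1}$. If $x\neq x_{j-1}$, then $xd_{j-1}$ is illegal and no longer than $w$, so $G_xd_{j-1}$ is void by Lemma 4(4). If $x=x_{j-1}$, then $G_xd_{j-1}\simeq w_{j-1}$ by induction, and the step matches the only step of $w_j$. ∎

**Lemma 6.** *Every illegal string is void.*

*Proof.* We use induction on the length of an illegal string $zd$. If $d$ is illegal, apply Lemma 4(3). If $z=h$, then $zd$ is a name. Otherwise $d$ is legal and $z$ is not its next letter.

If $d$ is $\bot$ or $\triangleright\bot$, or begins with $\triangleleft$, then $zd$ is a name of type (N1). In the remaining case $d$ is some $w_j$. The induction hypothesis and Lemma 5 give $zd\simeq zG_{x_j}d_j$. This is a name of type (N2) if $j\le k$, and of type (N3) if $j=k+1$. ∎

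Defender cannot certify an error in a legal string, even in the weak game.

**Lemma 7.** *If $d$ is legal and $P\approx d$ for a form $P$, then $P$ spells $d$.*

*Proof.* We first check that no name spells a legal string. Names of type (N1) are illegal strings. Those of type (N4) spell only strings ending in the illegal string $D$. For a string $e$, the form $G_xe$ spells only strings
$$f(y_{j-1},y_j)\cdots f(y_0,y_1)\triangleright y_0\cdots y_j\,e$$
with $y_0=\triangleleft$, $y_j=x$ and $y_1,\dots,y_{j-1}\in\Sigma$. If such a string is legal, then $y_0\cdots y_je$ begins with a complete row. The string is then some $w_j$, with $x=x_j$ and $e=d_j$. The conditions in (N2) and (N3) say that $z$ is not its next letter.

Now use induction on $d$. The case $d=\bot$ holds because every other form has a visible transition. Let $d=zd'$. By induction and the previous paragraph, $d'$ is weakly bisimilar to no name. Hence $Zd'\not\approx U$ by Lemma 3(3).

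The answer of $P$ to $d\xrightarrow{z}Zd'$ ends either in a silent descendant of $U$ or in some $ZP'$ with $P\vdash_zP'$. Lemma 3(1) excludes the first possibility, so $ZP'\approx Zd'$. The answer of $ZP'$ to $Zd'\xrightarrow{b}d'$ ends in a name or in $P'$. Hence $P'\approx d'$. By induction $P'$ spells $d'$, and so $P$ spells $d$. ∎

**Theorem 1.** *Let ${\simeq}\subseteq\mathcal R\subseteq{\approx}$. Then $\mathcal R$-regularity is undecidable on BPA, even for systems with only one unnormed constant.*

*Proof.* A process reachable from $U$ is a silent descendant of $U$, or is $P$ or $ZP$, where $P$ has one of the shapes
$$\bot,\qquad zd,\qquad G_xd,\qquad zG_xd$$
for a string $d$. If $d$ is illegal, then $zd\simeq G_xd\simeq D$ and $zG_xd\simeq zD$ by Lemmas 6 and 4(3). If the instance halts, only finitely many $d$ are legal. Then $U$ is branching regular, hence $\mathcal R$-regular.

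If the instance does not halt, there are infinitely many legal strings $d$. Each is reachable from $U$ through the name $hd$. By Lemma 7 no two of them are weakly bisimilar. So $U$ is not weakly regular, hence not $\mathcal R$-regular. ∎

## 4 Undecidability of nBPA

We now construct a normed system with a constant $B$ such that
$$\text{the instance halts}\quad\text{iff}\quad B\text{ is weakly regular}. \tag{2}$$
The two directions are proved separately.

- Lemma 11 in Section 4.4 shows that $B$ is weakly regular if the instance halts.
- Lemma 12 in Section 4.5 shows that otherwise it is not.

Together with Lemma 2 they yield the main theorem.

**Theorem 2.** *Weak regularity is undecidable on nBPA.*

It is decidable whether a given BPA process and a given finite-state process are weakly bisimilar [13], and also whether they are branching bisimilar [4]. Regularity is therefore semidecidable by enumerating finite systems, and a computable size bound would make it decidable. This gives the exact degree of the problems.

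**Corollary 1.** *Weak regularity on nBPA, weak regularity on BPA and branching regularity on BPA are $\Sigma^0_1$-complete. In none of these cases is there a computable bound on the size of the smallest finite system equivalent to a regular process.*

Theorem 2 needs a different design, because a normed process cannot discard its stack in one step. We make almost all constants silently erasable and place the generator at the bottom of the stack. Rows are no longer stored. The stack holds only unary counters, and the letter at a position is the action under which Defender can name that position.

### 4.1 The nBPA Game

Constants are chosen afresh in this section. The *soft* constants are $A,X,S,G,Y,T$, and $T_{x,y}$ for $(x,y)$ in the domain of $f$. A *stack* is a word of soft constants followed by $B$. There is also a marker $M$. The visible actions are the letters of $\Gamma$ and four new actions $a,c,t,m$.

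Put $\mathcal W=\{G,AG\}^*\{B,AB\}$, and define members of $\mathcal W$ by
$$u_0=B,\qquad v_0=AB,\qquad u_{k+1}=Gv_k,\qquad v_{k+1}=AGu_k .$$
For each $\ell\in\Gamma\cup\{t\}$ there is a set $\mathcal N_\ell$ of *names*:
$$\mathcal N_\triangleleft=\{u_k\mid k\ge0\},\qquad \mathcal N_\triangleright=\{v_k,Av_k\mid k\ge0\},$$
$$\mathcal N_z=\bigcup_{f(x,y)=z}T_{x,y}\mathcal W\quad(z\in\Sigma),\qquad \mathcal N_t=\mathcal W\cup T\mathcal W .$$
These sets are regular. For the first two, note that $u_{k+2}=GAGu_k$ and $v_{k+2}=AGGv_k$.

For each nonempty $\mathcal N_\ell$ take an automaton with initial state $H_\ell$ that reads $\alpha$ from right to left and accepts iff $\alpha B\in\mathcal N_\ell$. Again every state should be able to reach an accepting one. The state sets are disjoint and become constants. The rules are in Fig. 3.

| Silent rules | Visible rules |
|---|---|
| $A\xrightarrow{\tau}\epsilon$ | $A\xrightarrow{a}MX$ |
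| $X\xrightarrow{\tau}A$ | $X\xrightarrow{\triangleright}M$ |
| $S\xrightarrow{\tau}\epsilon,\quad S\xrightarrow{\tau}SA$ | |
| $G\xrightarrow{\tau}\epsilon,\quad G\xrightarrow{\tau}AGA$ | $G\xrightarrow{c}MY$ |
| $Y\xrightarrow{\tau}GS$ | $Y\xrightarrow{t}M$ |
| $T\xrightarrow{\tau}S$ | $T\xrightarrow{h}M$ |
| $T_{x,y}\xrightarrow{\tau}G$ | $T_{x,y}\xrightarrow{x}M,\quad T_{x,y}\xrightarrow{y}MA$ |
| $H\xrightarrow{\tau}H'C$ if an automaton goes from $H$ to $H'$ on $C$ | $B\xrightarrow{\ell}H_\ell B$ if $\mathcal N_\ell\ne\emptyset$ |
| $H\xrightarrow{\tau}M$ if $H$ is accepting | $M\xrightarrow{m}\epsilon,\quad B\xrightarrow{m}\epsilon$ |

*Fig. 3. Rules for the nBPA game*

Every soft constant silently reaches $\epsilon$. Every automaton state silently reaches $M$ followed by soft constants. Hence the system is normed.

### 4.2 Defender's Generator

Write $P\succeq Q$ if some silent descendant of $P$ is weakly bisimilar to $Q$. This is a preorder. All equalities below rest on the following variant of bisimulation up to $\approx$ [17], proved in Appendix B.

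**Lemma 8.** *Let $P\succeq Q$. Suppose every weak move of $P$, to $P'$ say, is answered by a weak move of $Q$ with the same label to some $Q'$ such that*

- *$P'\approx Q'$, or*
- *$P'\approx\alpha P$ and $Q'\approx\alpha Q$ for some word $\alpha$.*

*Then $P\approx Q$.*

In particular, $P\approx Q$ if $P\succeq Q$ and $Q$ can answer each single transition of $P$ with a weakly bisimilar result. We call this special case *absorption*. It implies that $P\approx Q$ whenever $P\succeq Q\succeq P$.

Call a stack *$\ell$-named* if it is weakly bisimilar to a member of $\mathcal N_\ell$.

**Lemma 9.** *Let $P,Q$ be stacks and let $\ell\in\Gamma\cup\{t\}$.*

1. *$MP\approx MQ$ iff $P\approx Q$.*
2. *If $P$ is $\ell$-named, then $Q$ has a weak $\ell$-move to some $R\approx MP$.*
3. *If $Q$ has a weak $\ell$-move to some $R\approx MP$ whose visible step is made by $B$, then $P$ is $\ell$-named.*

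*Proof.* If $MP\approx MQ$, the two $m$-moves give $P\succeq Q\succeq P$. The converse is preservation by prefixing.

For item 2, let $P\approx N\in\mathcal N_\ell$ and use $Q\Rightarrow B\xrightarrow{\ell}H_\ell B\Rightarrow MN$.

In item 3, $R$ is a silent descendant of $H_\ell B$, so $R\Rightarrow MN$ for some $N\in\mathcal N_\ell$. Since $MP$ is stable, $MN\approx MP$, and item 1 applies. ∎

The constants $X,Y,T,T_{x,y}$ now play the role of $Z$. Each has one silent step, which preserves the state if Defender can name the stacks exposed by its visible steps. Absorption and Lemma 9(2) give the following.

**Corollary 2.** *Let $P$ be a stack.*

1. *If $P$ is $\triangleright$-named, then $XP\approx AP$.*
2. *If $P$ is $t$-named, then $YP\approx GSP$.*
3. *If $P$ is $h$-named, then $TP\approx SP$.*
4. *If $P$ is $x$-named and $AP$ is $y$-named, then $T_{x,y}P\approx GP$.*

### 4.3 Counting and Reflecting

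The constant $A$ increments a counter, which stops changing once two consecutive values are $\triangleright$-named. The constant $S$ jumps to the final value. The constant $G$ reflects the counter into a new one.

**Lemma 10.** *Let $P$ be a stack.*

1. *If $P$ and $AP$ are $\triangleright$-named, then $AAP\approx AP$.*
2. *$SP\approx SAP$. If $AP\approx P$, then also $SP\approx P$ and $AGP\approx GP$.*
3. *If $P$ and $AP$ are $t$-named, then $GP\approx AGAP$.*

*Proof.* (1) Apply Lemma 8 to $AAP\succeq AP$. The only nonempty weak move of $AAP$ that does not first go silently to $AP$ is the $a$-step to $MXAP$. Answer it by $AP\xrightarrow{a}MXP$. Corollary 2(1) gives $MXAP\approx M(AAP)$ and $MXP\approx M(AP)$, so we can take $\alpha=M$.

(2) The first equality holds by absorption, since $SAP\Rightarrow P$. Suppose $AP\approx P$. A weak move of $SP$ either ends silently in some $SA^iP\approx SP$, or passes silently through some $A^iP\approx P$. Lemma 8 gives $SP\approx P$. Finally, $AGP\succeq GP\succeq AGAP\approx AGP$.

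(3) By Corollary 2(2) and item 2,
$$YP\approx GSP\approx GSAP\approx YAP.$$
Hence $AGAP\Rightarrow GAP\xrightarrow{c}MYAP$ answers the $c$-step of $GP$. Since also $AGAP\Rightarrow P$, absorption applies. ∎

Define the stacks
$$P_{0,0}=B,\qquad P_{k,i}=A^iP_{k,0},\qquad P_{k+1,0}=GP_{k,k+1},$$
$$E_k=P_{k,k+2},\qquad F_k=GE_k .$$
For $i\le k+1$ the stack $P_{k,i}$ represents position $i$ of row $k$. The stacks $E_k$ and $F_k$ lie between two rows.

**Proposition 1.** *The following hold for every $k$.*

1. *$u_k\approx P_{k,0}$ and $v_k\approx P_{k,k+1}$. Up to $\approx$, the members of $\mathcal W$ with $k$ occurrences of $G$ are exactly $P_{k,0},\dots,P_{k,k+1}$.*
2. *$AE_k\approx E_k$ and $AF_k\approx F_k$, and $SP_{k,i}\approx E_k$ for all $i$.*
3. *For $i\le k+1$ we have $YP_{k,i}\approx F_k$ and $GP_{k,i}\approx P_{k+1,k+1-i}$.*
4. *If $r_k=x_0\cdots x_{k+1}$, then $P_{k,i}$ is $x_i$-named for $i\le k+1$.*

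*Proof.* Items 1 and 4 are immediate for $k=0$. Assume them for $k$.

By item 1, $P_{k,k+1}$ and $E_k$ are $\triangleright$-named. So Lemma 10(1,2) gives item 2.

By item 1 again, $P_{k,0},\dots,P_{k,k+1}$ are $t$-named. For $i\le k+1$ we obtain $YP_{k,i}\approx GSP_{k,i}\approx F_k$. Repeated use of Lemma 10(3) gives $GP_{k,i}\approx A^{k+1-i}GP_{k,k+1}$. This proves item 3.

By item 3, prefixing $G$ and $AG$ to $P_{k,0},\dots,P_{k,k+1}$ yields exactly $P_{k+1,0},\dots,P_{k+1,k+2}$ up to $\approx$. Moreover $Gv_k\approx P_{k+1,0}$ and $AGu_k\approx P_{k+1,k+2}$. This is item 1 for $k+1$, and it gives item 4 at the two ends of $r_{k+1}$.

For $0\le i\le k$, the letter at position $k+1-i$ of $r_{k+1}$ is $z=f(x_i,x_{i+1})$. Corollary 2(4) gives
$$T_{x_i,x_{i+1}}P_{k,i}\approx GP_{k,i}\approx P_{k+1,k+1-i}.$$
The left side is $z$-named by item 1. This completes item 4 for $k+1$. ∎

### 4.4 The Halting Case

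An occurrence of $h$ in row $k$ gives Defender a $t$-name for $E_k$. This makes all later rows collapse.

**Lemma 11.** *If the instance halts, then $B$ is weakly regular.*

*Proof.* Let $h$ occur at position $i$ of $r_k$, and write $E=E_k$ and $F=F_k$. By Proposition 1 and Corollary 2(3), $TP_{k,i}\approx SP_{k,i}\approx E$. So $E$ is $t$-named, and Lemma 10(3) gives
$$P_{k+1,0}=GP_{k,k+1}\approx AGE=AF\approx F.$$
Thus $F$ is $t$-named too. Since $AE\approx E$ and $AF\approx F$, Corollary 2(2) and Lemma 10(2) give $YE\approx F$ and $YF\approx GF$.

We prove $GF\approx F$ by Lemma 8. Clearly $GF\succeq F$. A weak move of $GF$ that passes silently through some $A^jF\approx F$ can be answered with an equivalent result. The table lists the remaining weak moves and the answers of $F=GE$.

| Label | Target of $GF$ | Target of $F$ | $\alpha$ |
|---|---|---|---|
| $\tau$ | $GA^jF\approx GF$ | $F$ | $\epsilon$ |
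| $\tau$ | $AGA^{j+1}F\approx AGF$ | $AGAE\approx AF$ | $A$ |
| $c$ | $MYA^jF\approx MGF$ | $MYE\approx MF$ | $M$ |
| $a$ | $MXGA^{j+1}F\approx MXGF$ | $MXGAE\approx MXF$ | $MX$ |

So $GF\approx AF\approx F$, and every $P_{l,j}$ with $l>k$ is equivalent to $F$.

Put $\mathcal V=\{A,S\}^*\mathcal W$. By Proposition 1 each member of $\mathcal V$ is equivalent to some $P_{l,j}$ with $j\le l+2$. Hence $\mathcal V$ meets only finitely many classes. So does the set $\mathcal S$ of all stacks $\alpha V$ with $V\in\mathcal V$ and $\alpha$ among
$$\epsilon,\quad X,\quad Y,\quad G,\quad AG,\quad XG,\quad T,\quad T_{x,y}.$$

The set $\mathcal V$ is closed under nonempty suffixes, and $\mathcal S$ contains all nonempty suffixes of names. By inspection of Fig. 3, a transition of a member of $\mathcal S$ other than $B$ leads into $\mathcal S\cup M\mathcal S$. Consequently every process reachable from $B$ is $\epsilon$, $R$, $MR$ or $HR$, with $R\in\mathcal S$ and $H$ an automaton state. These fall into finitely many classes. ∎

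### 4.5 The Nonhalting Case

It remains to exclude a collapse that justifies itself. We consider the first place at which a collapse would occur.

**Lemma 12.** *If the instance does not halt, then $B$ is not weakly regular.*

*Proof.* Let $Q_0,Q_1,\dots$ be the list
$$P_{0,0},\ P_{0,1},\ E_0,\ F_0,\ \dots,\ P_{k,0},\dots,P_{k,k+1},\ E_k,\ F_k,\ \dots$$
Each $P_{k,0}$ is equivalent to $u_k$, which is reachable from $B$. It therefore suffices to prove that the members of the list are pairwise inequivalent.

We have $Q_{j+1}\Rightarrow Q_j$ for all $j$. In particular $P_{k+1,0}\Rightarrow AGE_k\Rightarrow F_k$. So if two members are equivalent, all members between them are equivalent to them as well.

Suppose this happens, and let $n$ be least with $Q_n\approx Q_{n+1}$. Call $Q_j$ *early* if $j<n$. By the choice of $n$,
$$\text{an early member is equivalent to no other member of the list.} \tag{3}$$

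Silent steps preserve the set $\{A,G,S\}^*B$, and $A,G,S$ have no actions in $\Gamma\cup\{t\}$. For $\ell\in\Gamma\cup\{t\}$, Lemma 9(3) therefore gives:
$$\text{if a stack in }\{A,G,S\}^*B\text{ answers an }\ell\text{-move to }MP,\text{ then }P\text{ is }\ell\text{-named.} \tag{4}$$

*Claim 1. Let an early $Q_j$ be $z$-named, with $z\in\Gamma$. Then either $Q_j=P_{k,i}$ with $i\le k+1$ and $z$ is the letter at position $i$ of $r_k$, or $Q_j=E_k$ and $z=\triangleright$.*

We use induction on $j$. For $z\in\{\triangleleft,\triangleright\}$ the claim follows from Proposition 1(1) and (3). Otherwise $Q_j\approx T_{x,y}P_{k,i}$ for some $k$ and $i\le k+1$, with $f(x,y)=z$. By (4), $P_{k,i}$ is $x$-named and $P_{k,i+1}$ is $y$-named. Corollary 2(4), Proposition 1(3) and (3) now give $Q_j=P_{k+1,k+1-i}$.

Both $P_{k,i}$ and $P_{k,i+1}$ precede $Q_j$, so the induction hypothesis applies to them. As $x\ne\triangleright$, we have $i\le k$, and $x,y$ are the letters at positions $i,i+1$ of $r_k$. So $z$ is the letter at position $k+1-i$ of $r_{k+1}$.

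*Claim 2. No early $E_k$ is $t$-named.*

By Proposition 1(1) and (3), $E_k$ is equivalent to no member of $\mathcal W$. Suppose $E_k\approx TP_{l,i}$ with $i\le l+1$. By (4), $P_{l,i}$ is $h$-named, so $E_k\approx SP_{l,i}\approx E_l$. By (3), $l=k$. Then $P_{k,i}$ is early, and Claim 1 says that $h$ occurs in $r_k$. This contradicts the assumption that the instance does not halt.

We next determine Defender's possible answers. The silent descendants of $P_{k,i}$ are the $P_{k,j}$ with $j\le i$ and, for $l<k$, the stacks
$$P_{l,j}\ \ (j\ge0),\qquad GP_{l,j}\ \ (j\ge l+1),\qquad AGP_{l,j}\ \ (j\ge l+2).$$
Those of $F_k$ are the $GP_{k,j}$ with $j\ge k+2$, the $AGP_{k,j}$ with $j\ge k+3$, and the silent descendants of all $P_{k,j}$. Since $M$ is stable, Proposition 1 yields the following, up to $\approx$.

- A weak $a$-move of a member $P_{k,i}$ ends in $MXQ_j$ for some $Q_j$ preceding it in the list.
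- A weak $c$-move of $E_k$ ends in $MF_l$ or $MYE_l$ with $l<k$.
- A weak $c$-move of $F_k$ ends in $MF_l$ with $l<k$, or in $MYE_l$ with $l\le k$.

*Case 1: $Q_n=P_{k,i}$ with $i\le k+1$.* Attacker plays $Q_{n+1}\xrightarrow{a}MXQ_n$. The answer gives $XQ_n\approx XQ_j$ for an early $Q_j$, by Lemma 9(1).

Now consider $XQ_j\xrightarrow{\triangleright}MQ_j$. By (3), the step $XQ_n\xrightarrow{\triangleright}MQ_n$ does not answer it. So the answer passes through $AQ_n$, and $Q_j$ is $\triangleright$-named by (4). By Claim 1, $Q_j$ is $P_{l,l+1}$ or $E_l$ for some $l$, and $l<k$ because $j<n$. Hence $XQ_j\approx AQ_j\approx E_l$. We obtain
$$E_l\approx XQ_n\succeq Q_n\succeq E_l .$$
Thus the early member $E_l$ is equivalent to $Q_n$, contrary to (3).

*Case 2: $Q_n$ is $E_k$ or $F_k$.* Put $R=YE_k$ if $Q_n=E_k$, and $R=F_k$ if $Q_n=F_k$. By Proposition 1, in both situations $R\succeq F_k$, and $Q_{n+1}$ has a $c$-step to a process equivalent to $MR$. The answer of $Q_n$ leaves two possibilities.

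- $R\approx F_l$ with $l<k$. Then $F_l\succeq F_k\succeq F_l$. As $F_l$ is early, this contradicts (3).
- $R\approx YE_l$ with $E_l$ early. Then $R$ must answer $YE_l\xrightarrow{t}ME_l$. If $R=YE_k$, its own $t$-step fails by (3), because $l<k$ in that situation. Every other answer is made from a stack in $\{A,G,S\}^*B$. By (4), $E_l$ is $t$-named, contrary to Claim 2.

Both cases are impossible, so the members of the list are pairwise inequivalent. ∎

This establishes (2) and completes the proof of Theorem 2.

## 5 Conclusion

Of the four regularity problems for context-free processes with silent actions in Fig. 1, only branching regularity on nBPA is decidable. The two reductions show what each hypothesis of that result rules out.

1. Without normedness, a generator can discard its output and lie on a silent cycle. Defender can then choose an arbitrary certificate before a visible action without changing state.
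2. With weak bisimilarity no reset is needed. Defender can erase the stack, perform the visible action, and build the certificate afterwards.

Both constructions use silent steps that increase the stack without bound. They say nothing about systems in which no silent rule increases the stack, and that restriction is a natural place to look for positive results. The exact complexity of branching regularity on nBPA, raised in [9], is another question that the present methods do not address.

## References

1. B. Baker, R. Book. Reversal-bounded multipushdown machines. *J. Comput. Syst. Sci.* 8, 1974.
2. T. Basten. Branching bisimilarity is an equivalence indeed! *Inf. Process. Lett.* 58, 1996.
3. O. Burkart, D. Caucal, B. Steffen. Bisimulation collapse and the process taxonomy. CONCUR 1996.
4. H. Fu. Branching bisimilarity between finite-state systems and BPA or normed BPP is polynomial-time decidable. APLAS 2009.
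5. Y. Fu. Checking equality and regularity for normed BPA with silent moves. ICALP 2013.
6. R. van Glabbeek, W. Weijland. Branching time and abstraction in bisimulation semantics. *J. ACM* 43, 1996.
7. S. Göller, P. Parys. Weak bisimulation finiteness of pushdown systems with deterministic ε-transitions is 2-ExpTime-complete. SODA 2023; arXiv:2608.10583.
8. J. Hartmanis. Context-free languages and Turing machine computations. *Proc. Symp. Appl. Math.* 19, 1967.
9. M. Huang, Q. Yin. Two lower bounds for BPA. CONCUR 2017.
10. P. Jančar. Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. *J. Comput. Syst. Sci.*, 2020; arXiv:1305.0516.
11. P. Jančar, J. Esparza. Deciding finiteness of Petri nets up to bisimulation. ICALP 1996.
12. P. Jančar, J. Srba. Undecidability of bisimilarity by Defender's forcing. *J. ACM* 55, 2008.
13. A. Kučera, R. Mayr. Weak bisimilarity between finite-state systems and BPA or normed BPP is decidable in polynomial time. *Theor. Comput. Sci.* 270, 2002.
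14. R. Mayr. Undecidability of weak bisimulation equivalence for 1-counter processes. ICALP 2003.
15. R. Mayr. Weak bisimilarity and regularity of context-free processes is EXPTIME-hard. *Theor. Comput. Sci.* 330, 2005.
16. R. Milner. *Communication and Concurrency.* Prentice Hall, 1989.
17. D. Sangiorgi, R. Milner. The problem of "weak bisimulation up to". CONCUR 1992.
18. J. Srba. Complexity of weak bisimilarity and regularity for BPA and BPP. *Math. Struct. Comput. Sci.* 13, 2003.
19. J. Srba. Roadmap of infinite results. *Bull. EATCS* 78, 2002; updated online version, 2013.
20. Q. Yin, Y. Fu, C. He, M. Huang, X. Tao. Branching bisimilarity checking for PRS. ICALP 2014; arXiv:1402.0050.

## A Proof of Lemma 2

Take a deterministic Turing machine started on a blank two-way tape. A *cell* is a tape symbol, or a tape symbol together with a state. Identify all cells that carry the halting state with one letter $h$. Let $\square$ be the blank, and let $\varphi(x,y,z)$ be the next content of a cell $y$ with left neighbour $x$ and right neighbour $z$. Define $\varphi$ arbitrarily on triples that cannot occur before halting.

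Let $\Sigma$ consist of the cells and the ordered pairs of cells. Let $f(\triangleleft,\triangleright)$ be the blank cell carrying the initial state. For cells $x,y,z$ put
$$f(\triangleleft,y)=(\square,y),\qquad f(x,y)=(x,y),\qquad f(x,\triangleright)=(x,\square),$$
$$f(\triangleleft,(y,z))=\varphi(y,z,\square),\qquad f((y,z),(x,y))=\varphi(x,y,z),\qquad f((x,y),\triangleright)=\varphi(\square,x,y).$$
The other values of $f$ are arbitrary.

A row $\triangleleft x_1\cdots x_n\triangleright$ of cells is followed by
$$\triangleleft\,(x_n,\square)(x_{n-1},x_n)\cdots(\square,x_1)\,\triangleright .$$
The row after that is $\triangleleft\, y_0\cdots y_{n+1}\triangleright$, where $y_i=\varphi(x_{i-1},x_i,x_{i+1})$ and cells outside $1,\dots,n$ are blank.

Hence $r_{2s+1}$ lists the cells $-s,\dots,s$ after $s$ steps, for as long as the machine runs. The rows in between contain only pairs between their end markers. So $h$ occurs in some row iff the machine halts. ∎

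## B Proof of Lemma 8

Let $\mathcal R$ consist of $\approx$, all pairs $(R,R')$ with $R\approx\alpha P$ and $R'\approx\alpha Q$ for some $\alpha$, and the inverses of these pairs. Weakly bisimilar processes answer each other's weak moves, and $\mathcal R$ is closed under replacing either component by a weakly bisimilar process. It thus suffices to show that $\alpha P$ and $\alpha Q$ answer each other's weak moves within $\mathcal R$.

A weak move that uses only $\alpha$ is copied, which gives a pair $(\alpha'P,\alpha'Q)$. Any other weak move first reduces $\alpha$ to $\epsilon$ and then continues with a weak move of $P$ or of $Q$. Defender copies the first part. A continuation by $P$ is answered as in the hypothesis. A continuation by $Q$ is answered with an equivalent result, because $P\succeq Q$.

So $\mathcal R$ is a weak bisimulation, and it contains $(P,Q)$. ∎
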